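\documentclass[a4paper]{amsart}
\usepackage[textwidth=15cm,top=3cm,bottom=3cm,hcentering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Map}{\operatorname{Map}}
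\newcommand{\Hom}{\operatorname{Hom}}

\title{Frobenius eigenspaces and tame models of configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cirici and Horel showed that the Totaro--Kriz algebra is a tame model over $\ZZ_\ell$ for the configuration spaces of a tamely pure variety. We give a short proof with the same bounds. After taking a product with a line, on which Frobenius acts by translation, the generalized eigenspaces of Frobenius form one explicit algebra that maps both to the cochains and to the model. The same algebra gives tame formality and models for arrangement complements. We also recover the tame homotopy type from the model directly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex variety of dimension $m\geq1$, and let $\Conf_n(X)\subset X^n$ be its ordered configuration space. Totaro \cite{Tot} computed the page $(E,d_{2m})$ of the Leray spectral sequence of this inclusion, and Kriz \cite{Kriz} proved that for projective $X$ this commutative dg-algebra is a rational model of $\Conf_n(X)$. Cirici and Horel \cite{CH} have extended this result to $\ZZ_\ell$-coefficients, in a version of Dwyer's tame homotopy theory \cite{Dwy}. Our purpose is to give a simpler proof of their theorem.

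\medskip

We first recall their setting. Let $K$ be a finite extension of $\QQ_p$ with residue field $\FF_q$, and fix an embedding $\overline K\subset\CC$. Let $\ell\neq p$ be a prime, $h$ the order of $q$ in $\FF_\ell^\times$, and $\varphi\in\mathrm{Gal}(\overline K/K)$ a lift of the geometric Frobenius. If $\Xx$ is a variety over $K$, then $\varphi$ acts on the $\ell$-adic cohomology of the associated complex variety $X$. A \emph{Weil number of weight $w$} is an element of $\overline\QQ_\ell$ of absolute value $q^{w/2}$ under every embedding in $\CC$. For $r\geq1$ and $s\geq0$, the variety $\Xx$ is \emph{$(r,s)$-tamely pure} if:
\begin{enumerate}
\item $\tilde H^i(X;\ZZ_\ell)=0$ for $i<r$;
\item for all $i$, the eigenvalues of $\varphi$ on $H^i(X;\QQ_\ell)$ are Weil numbers of weight $i$;
\item for $i<r+s$, its eigenvalues on $H^i(X;\FF_\ell)$ lie in $\{(\pm\sqrt q)^i\}$.
\end{enumerate}
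It is of \emph{Tate type} if it is $(1,s)$-tamely pure for every $s$. We put $e=2$ if $H^*(X;\ZZ_\ell)$ vanishes in odd degrees, and $e=1$ otherwise.

Consider filtered non-unital $E_\infty$-algebras over $\ZZ_\ell$ for which $W_i$ is acyclic when $i<r$. A map between them is an \emph{$(r,s)$-tame quasi-isomorphism} if it is a quasi-isomorphism on $W_i$ for $i<r+s$, and on $W_i\otimes\QQ_\ell$ for all $i$. We write $\tau$ for the canonical filtration, and a tilde for the kernel of the augmentation given by a base point.

\begin{thmintro}[{\cite[Theorem 4.27 and Corollary 4.28]{CH}}]\label{main}
Let $\Xx$ be a smooth $(r',s')$-tamely pure variety of dimension $m$, with a chosen $K$-point of $\Conf_n(\Xx)$. Suppose that $s'<eh$, and set
\[r=\left\lceil\frac{(2m-1)\min(r',2m)}{2m}\right\rceil,\qquad s=\left\lfloor\frac{(2m-1)s'}{2m}\right\rfloor.\]
Then there are $(r,s)$-tame quasi-isomorphisms
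\[(\tilde C^*(\Conf_n(X);\ZZ_\ell),\tau)\longleftarrow B\longrightarrow(\tilde E,\tau).\]
The value $s'=eh$ is also allowed if $r'=1$ or if $H^2(X;\ZZ_\ell)$ is torsion-free.
\end{thmintro}

The case $r'=1$, $s'=eh$ gives the statement of \cite{CH} for varieties of Tate type.

The proof rests on one observation. One would like $B$ to be the sum of the generalized eigenspaces of Frobenius on cochains, because these multiply correctly. On an infinite-dimensional complex they may have the wrong cohomology. They have the right cohomology as soon as the relevant polynomials in Frobenius act \emph{surjectively}. To arrange this, we take the product with a line and let Frobenius translate it. Surjectivity then says that a linear recurrence can be solved.

A map of simply-connected $\ell$-complete spaces is a \emph{$(2,t)$-tame weak equivalence} if it is bijective on $\pi_k$ for $k\leq t+1$ and on $\pi_k\otimes\QQ$ for all $k$. A separate argument gives the consequence for homotopy types, in a range containing that of \cite[Corollary 4.29]{CH}.

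\begin{thmintro}\label{types}
Let $\Xx$ be smooth, simply-connected, of Tate type and of dimension $m\geq2$, with a chosen $K$-point of $\Conf_n(\Xx)$. Let $t\geq0$ satisfy $2t+1\leq(2m-1)eh/2m$. If $\Xx$ and $\Xx'$ are two such varieties whose algebras $(\tilde E,\tau)$ are $(2,2t+1)$-tamely quasi-isomorphic, then the $\ell$-completions of $\Conf_n(X)$ and $\Conf_n(X')$ have the same $(2,t)$-tame homotopy type.
\end{thmintro}

If $h=1$, only the rational case $t=0$ occurs. If $h>1$, then $H^*(X;\ZZ_\ell)$ is torsion-free, so $E$ depends only on this ring and on the class of the diagonal.

\subsection*{Earlier work}
The statements above, and the plan of splitting the d\'ecalage of the Leray filtration by Frobenius, are due to Cirici and Horel. Like them, we start from the multiplicative Leray filtration and from Totaro's computation. They obtain the splitting from a symmetric monoidal $\infty$-category of Weil complexes, by proving that the associated graded functor is fully faithful, and then transport it to the canonical filtration by a further functor. We replace these steps by a formula for $B$. No result of \cite{CH} is used.

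The use of Frobenius eigenspaces to prove formality goes back to Deligne \cite[\S5.3]{Weil2}; see also Sullivan \cite[\S12]{Sul}. Over $\FF_\ell$, Cirici and Horel \cite{CH2} take eigenspaces in complexes on which Frobenius is locally finite. In characteristic zero, Polishchuk and Van den Bergh \cite[Appendix II]{PV} first construct a locally finite model, and Petrov and Zavyalov \cite{PZ} work in derived categories of representations. We have not found the use of the line in these works. The fact behind it, that the torsion of a divisible module computes local cohomology, is standard. Rational models of complements by weights are due to Morgan \cite{Mor} and, more generally, Zakharov \cite{Zak}. Our proof of Theorem \ref{types} adapts the cell inductions of Sullivan \cite{Sul} and Mandell \cite{Man}.

\subsection*{Organization of the paper}
Section \ref{sec:split} constructs $B$. Section \ref{sec:models} deduces Theorem \ref{main}, and then the results of \cite{CH} on tame formality and arrangements. Section \ref{sec:types} proves Theorem \ref{types} and is not needed for Theorem \ref{main}.

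\section{Splitting the weight filtration}\label{sec:split}

In this section and the next, an \emph{algebra} is a non-unital algebra over the Barratt--Eccles operad $\Ee$ over $\ZZ_\ell$. We use three properties of this $E_\infty$-operad \cite{BF}: it lies in degrees $\leq0$, it has a diagonal, and it coacts naturally on the normalized chains $N_*$ of a simplicial set. By the first property, $\tau$ is multiplicative. Commutative dg-algebras are algebras on which the operations of negative degree vanish. Filtrations are increasing, exhaustive and multiplicative, and they vanish in negative indices.

Throughout this section we fix $r\geq1$, $e\in\{1,2\}$ and $0\leq s\leq eh$. We put $N=r+s$ and $\psi=\varphi^{2/e}$.

\subsection{Weights}
For $w\geq0$, let $\Lambda_w$ be the set of units $\alpha\in\overline\ZZ_\ell$ that are Weil numbers of weight $2w/e$. If $w<N$, we also require that $e\mid w$ and that $\alpha\equiv q^{w/e}$ modulo the maximal ideal. Then $\Lambda_v\Lambda_w\subset\Lambda_{v+w}$. Let $S_w\subset\ZZ_\ell[z]$ be the multiplicative set of monic polynomials with all roots in $\Lambda_w$.

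\begin{definition}
An element of a $\ZZ_\ell[\psi^{\pm1}]$-module \emph{has weight $w$} if it is killed by $g(\psi)$ for some $g\in S_w$. A module has weight $w$ if all its elements do. A sequence of complexes $(C_w)_{w\geq0}$ of such modules is \emph{$(r,s)$-pure} if $H^*(C_w)$ vanishes for $w<r$ and has weight $w$ for $w<N$, and $H^*(C_w)\otimes\QQ_\ell$ has weight $w$ for all $w$.
\end{definition}

\begin{lemma}\label{weights}\leavevmode
\begin{enumerate}
\item An equivariant multilinear map sends elements of weights $w_1,\dots,w_k$ to an element of weight $w_1+\dots+w_k$.
\item Let $H$ have weight $v$, and let $r\leq v<w$. Each $g\in S_w$ acts bijectively on $H\otimes\QQ_\ell$, and also on $H$ if $w<N$.
\item Let $H$ be a finitely generated $\ZZ_\ell$-module with an automorphism $\varphi$ whose eigenvalues on $H\otimes\QQ_\ell$ are Weil numbers of weight $w$. If $w\geq N$, then $H\otimes\QQ_\ell$ has weight $w$. If $w<N$, $e\mid w$, and the eigenvalues of $\varphi$ on $H/\ell$ lie in $\{(\pm\sqrt q)^w\}$, then $H$ has weight $w$.
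\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $g_i\in S_{w_i}$ kills the $i$-th element, the output lies in an equivariant image of $\bigotimes_i\ZZ_\ell[z]/(g_i)$. The characteristic polynomial of this tensor product belongs to $S_{w_1+\dots+w_k}$. Apply Cayley--Hamilton.

(2) For $g'\in S_v$, the ideal $(g,g')$ contains the resultant of $g$ and $g'$. This is non-zero because $\Lambda_v$ and $\Lambda_w$ are disjoint. If $w<N$ it is a unit, because $0<(w-v)/e<h$ makes the reductions of $\Lambda_v$ and $\Lambda_w$ disjoint.

(3) Let $g$ be the characteristic polynomial of $\psi$ on $H$ modulo torsion. In the first case $g\in S_w$. In the second case $\psi-q^{w/e}$ is nilpotent on $H/\ell$. Hence again $g\in S_w$, and $\psi-q^{w/e}$ is nilpotent on the torsion of $H$. So $H$ is killed by $g\cdot(z-q^{w/e})^a\in S_w$ for large $a$.
\end{proof}

\subsection{Eigenspaces on a line}
Let $L$ be the simplicial line, with vertices $x\in\ZZ$ and edges $[x,x+1]$. For a complex $C$ with an automorphism $\psi$, put
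\[C^L=\Hom(N_*L,C),\qquad(\psi a)(x)=\psi\big(a(x+1)\big).\]
A cochain of $C^L$ is a pair of sequences in $C$, indexed by the vertices and by the edges, and the formula applies to both. The functor $C\mapsto C^L$ is exact. The inclusion of the constants is an equivariant quasi-isomorphism $C\to C^L$, with left inverse the evaluation at $0$. If $\psi$ is an automorphism of an algebra $A$, then $A^L$ is an algebra, and both $\psi$ and evaluation at $0$ are algebra maps.

The point of this construction is that \emph{every $g\in S_w$ acts surjectively on $C^L$}. Indeed, if $g=\sum c_iz^i$, the equation $g(\psi)a=b$ is the recurrence
\[\sum_i c_i\,\psi^i\big(a(x+i)\big)=b(x).\]
Its first and last coefficients are invertible, so it can be solved in both directions.

\begin{proposition}\label{split}
Let $(A,W)$ be a filtered algebra with an automorphism $\psi$, such that $(Gr^W_wA)_w$ is $(r,s)$-pure. Put
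\[B_w=\{a\in(W_wA)^L:\ a\text{ has weight }w\},\qquad B=\bigoplus_{w\geq0}B_w.\]
Then $B$ is an algebra, and evaluation at $0$ gives algebra maps $A\leftarrow B\to Gr^WA$. The maps
\[W_wA\longleftarrow B_{\leq w}\longrightarrow Gr^W_{\leq w}A\]
are quasi-isomorphisms for $w<N$, and rational quasi-isomorphisms for all $w$.
\end{proposition}

\begin{proof}
The first assertion follows from Lemma \ref{weights}(1). Write $V_w=(W_wA)^L$. The kernel of the localization map $V_w\to S_w^{-1}V_w$ is $B_w$, and this map is onto because $S_w$ acts surjectively. Thus $V_w/B_w=S_w^{-1}V_w$. For $w<N$, consider
\[V_{w-1}\longrightarrow S_w^{-1}V_{w-1}\longrightarrow S_w^{-1}V_w=V_w/B_w.\]
The first arrow is a quasi-isomorphism, since $S_w$ acts bijectively on $H^*(Gr^W_vA)$ for all $v<w$ by Lemma \ref{weights}(2). So is the second, since $H^*(Gr^W_wA)$ has weight $w$. Hence $V_{w-1}\oplus B_w\to V_w$ is a quasi-isomorphism, and therefore so is $B_w\to Gr^W_wA$. After tensoring with $\QQ_\ell$, the same argument works for every $w$. The claims about $B_{\leq w}$ follow by induction on $w$.
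\end{proof}

\section{Tame models from the Leray filtration}\label{sec:models}

We now apply Proposition \ref{split} to \'etale cochains.

\subsection{Open immersions}
Let $f:\Uu\to\Yy$ be an open immersion of varieties over $K$, let $u\in\Uu(K)$, and let $c\geq1$. Assume that
\begin{equation}\label{gap}
R^kf_*\ZZ_\ell=0\quad\text{unless }2c-1\text{ divides }k.
\end{equation}
The Leray spectral sequence of $f$ then has $E_2=E_{2c}$. We denote this page, with the differential $d_{2c}$, by $E$. It is a sum of subcomplexes $E_w$, where
\begin{equation}\label{bidegree}
H^i(Y,R^{(2c-1)j}f_*\ZZ_\ell)\subset E^k_w,\qquad k=i+(2c-1)j,\quad w=i+2cj.
\end{equation}

We use the standard multiplicative model of this spectral sequence. Let $\Ii$ be the kernel of the map $\ZZ_\ell\to u_*\ZZ_\ell$ of pro-\'etale sheaves on $\Uu_{\overline K}$ \cite{BS}, and put
\[A=R\Gamma(\Yy_{\overline K},Rf_*\Ii),\qquad F_jA=R\Gamma(\Yy_{\overline K},\tau_{(2c-1)j}Rf_*\Ii).\]
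Compute both derived functors by Godement resolutions, for conservative families of points stable under $\varphi$. These resolutions are exact and functorial, and they preserve algebra structures \cite{RR,ChC}. So $(A,F)$ is a filtered algebra in degrees $\geq0$ with an automorphism $\varphi$. Artin's comparison theorem \cite[XVI, 4.1]{SGA} identifies $A$ with $\tilde C^*(U;\ZZ_\ell)$ up to quasi-isomorphism, and identifies the \'etale and topological Leray spectral sequences. We take $A$ as our model of $\tilde C^*(U;\ZZ_\ell)$. By \eqref{gap}, we have $H^k(Gr^F_jA)=\tilde E^k_{k+j}$, and the connecting map is $d_{2c}$ (compare \cite[1.4.8]{Hodge2}).

The next lemma is Deligne's d\'ecalage \cite[\S1.3]{Hodge2}. We include its proof.

\begin{lemma}\label{dec}
Put $W_wA^k=\{x\in F_{w-k}A^k: dx\in F_{w-k-1}A^{k+1}\}$. Then $(A,W)$ is a filtered algebra, and $x\mapsto[x]\in H^k(Gr^F_{w-k}A)$ defines an equivariant quasi-isomorphism of algebras $Gr^WA\to\tilde E$.
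\end{lemma}

\begin{proof}
Apply an operation of degree $-a$ to elements $x_i\in W_{w_i}A^{k_i}$. The result $y$ lies in $F_{w-k-a}A^k$, where $w=\sum w_i$ and $k=\sum k_i-a$. If $a>0$, it follows that $y\in W_wA$ and $[y]=0$. If $a=0$, the Leibniz rule gives $y\in W_wA$, and $[y]$ is the corresponding product of the $[x_i]$.

The chain map $Gr^W_wA\to\tilde E_w$ is onto. Its kernel in degree $k$ is
\[(F_{w-k-1}A^k+dF_{w-k}A^{k-1})/W_{w-1}A^k.\]
If $x+dy$ is a cocycle of this kernel, with $x\in F_{w-k-1}A^k$ and $y\in F_{w-k}A^{k-1}$, then $x\in W_{w-1}A$, and $y$ itself belongs to the kernel. So the kernel is acyclic.
\end{proof}

\begin{theorem}\label{open}
Assume \eqref{gap}, and that $(\tilde E_w)_w$ is $(r',s')$-pure with $s'\leq eh$. Put $r=\lceil(2c-1)r'/2c\rceil$ and $s=\lfloor(2c-1)s'/2c\rfloor$. Then there are $(r,s)$-tame quasi-isomorphisms $(A,\tau)\leftarrow B\to(\tilde E,\tau)$.
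\end{theorem}

\begin{proof}
Proposition \ref{split} and Lemma \ref{dec} give algebra maps $A\leftarrow B\to\tilde E$. Let $\sigma(k)=\lfloor 2ck/(2c-1)\rfloor$, and filter $B$ by the subcomplexes $\tau_kB_{\leq\sigma(k)}$. This filtration is multiplicative because $\sigma$ is superadditive.

By \eqref{bidegree}, $\tilde E_w$ vanishes in degrees $\leq k$ when $w>\sigma(k)$. Hence $A/W_{\sigma(k)}A$ has no cohomology in degrees $\leq k$, and the outer maps in
\[\tau_kA\xleftarrow{\ \sim\ }\tau_kW_{\sigma(k)}A\longleftarrow\tau_kB_{\leq\sigma(k)}\longrightarrow\tau_k\tilde E_{\leq\sigma(k)}\xrightarrow{\ \sim\ }\tau_k\tilde E\]
are quasi-isomorphisms. The inner maps are rational quasi-isomorphisms for all $k$, and quasi-isomorphisms when $\sigma(k)<r'+s'$. This inequality holds for $k<r+s$, because $r-1+s<(2c-1)(r'+s')/2c$. Finally, if $k<r$ then $\sigma(k)<r'$, and all five complexes are acyclic.
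\end{proof}

\subsection{Configuration spaces}
Let $f:\Conf_n(\Xx)\to\Xx^n$ be the inclusion. By Totaro's computation \cite[\S2]{Tot}, condition \eqref{gap} holds with $c=m$. Moreover, $E$ is the algebra over $H^*(X^n;\ZZ_\ell)$ with exterior generators $x_{ij}=x_{ji}$ of degree $2m-1$, for $i\neq j$, and relations
\[x_{ij}x_{jk}+x_{jk}x_{ki}+x_{ki}x_{ij}=0,\qquad\alpha\,x_{ij}=0\ \text{ if $\alpha$ restricts to zero on the $(i,j)$-diagonal}.\]
The differential of $x_{ij}$ is the class of that diagonal. When $H^*(X;\ZZ_\ell)$ is torsion-free, the second relation takes the familiar form $p_i^*(\beta)x_{ij}=p_j^*(\beta)x_{ij}$.

The class $x_{ij}\in E_{2m}$ is pulled back from the case $n=2$, where it generates $H^0(X;\ZZ_\ell(-m))$. Hence $\varphi(x_{ij})=q^mx_{ij}$.

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{open}, it suffices to show that $(\tilde E_w)_w$ is $(\min(r',2m),s')$-pure. Put $N=\min(r',2m)+s'$.

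We first check that torsion does not interfere with the K\"unneth formula. Let $b\geq\max(r',2)$ be the lowest degree in which $H^*(X;\ZZ_\ell)$ has torsion, with $b=\infty$ if there is none. The Tor terms in $H^*(X^n;\ZZ_\ell)$ begin in degree $2b-1$, and we claim that $2b-1\geq r'+s'$. We may assume $b<r'+s'$. The $\ell$-torsion of $H^b(X;\ZZ_\ell)$ is a quotient of $H^{b-1}(X;\FF_\ell)$, so $\varphi^2-q^{b-1}$ is nilpotent on it. So is $\varphi^2-q^b$, being nilpotent on $H^b(X;\ZZ_\ell)/\ell\subset H^b(X;\FF_\ell)$. Thus $h=1$. The hypotheses now leave three cases: $s'\leq1$; or $s'=2$ and $r'=1$; or $s'=2$ and $b\geq3$. In each of them the claim follows from $b\geq\max(r',2)$.

Consequently $\tilde E_w$ for $w<N$, and $\tilde E_w\otimes\QQ_\ell$ for all $w$, are spanned by non-empty products of classes $x_{ij}$ and $p_i^*(\beta)$, with $\beta\in\tilde H^k(X;\ZZ_\ell)$. In particular $\tilde E_w=0$ for $w<\min(r',2m)$. The class $x_{ij}$ has weight $2m$. By Lemma \ref{weights}(3), the class $\beta$ has weight $k$ if $k<N$, and has weight $k$ rationally in any case. Purity follows from Lemma \ref{weights}(1).
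\end{proof}

\subsection{Pure varieties and arrangements}
The same algebra $B$ gives \cite[Theorems 4.15 and 4.25]{CH}.

\begin{corollary}
If $\Xx$ is $(r,s)$-tamely pure and has a $K$-point, then $(\tilde C^*(X;\ZZ_\ell),\tau)$ and $(\tilde H^*(X;\ZZ_\ell),\tau)$ are $(r,\min(s,eh))$-tamely quasi-isomorphic.
\end{corollary}

\begin{proof}
Take $f=\mathrm{id}$. Then $W=\tau$ and $\tilde E=\tilde H^*(X;\ZZ_\ell)$. Apply Lemma \ref{weights}(3) and Proposition \ref{split}, and filter $B$ by the $B_{\leq w}$.
\end{proof}

Following Weber \cite{Web}, a finite family of smooth subvarieties $Z_i$ of codimension $c$ in a smooth variety $\Yy$ is an \emph{admissible arrangement} if, on each $Z_j$, every union of other members cuts out the union of a possibly empty admissible arrangement of codimension $c$. Its \emph{strata} are $\Yy$ and, inductively, the strata of these induced arrangements. When the intersections of the $Z_i$ are smooth, the strata are unions of their components.

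\begin{corollary}
Let $\Uu$ be the complement of such an arrangement, with a $K$-point. Suppose that $H^*(\tilde E_w)=0$ for $w<r'$, that the eigenvalues of $\varphi$ on $H^*(\tilde E_w\otimes\QQ_\ell)$ are Weil numbers of weight $w$ for all $w$, and that those on $H^*(\tilde E_w\otimes^{\mathbb L}\FF_\ell)$ lie in $\{(\pm\sqrt q)^w\}$ for $w<r'+s'$. Then the conclusion of Theorem \ref{open} holds for $s'\leq h$. It holds for $s'\leq2h$ if the strata have no odd cohomology.
\end{corollary}

\begin{proof}
Let $i:Z\to Y$ be a member. Let $f'$ be the inclusion of the complement of the other members, and $f''$ its restriction to $Z$. The Gysin triangle
\[i_*Rf''_*\ZZ_\ell[-2c]\longrightarrow Rf'_*\ZZ_\ell\longrightarrow Rf_*\ZZ_\ell\]
gives \eqref{gap}, by induction on the dimension and the number of members. Lemma \ref{weights}(3) gives purity with $e=1$.

Weber shows that the stalks of $R^kf_*\QQ_\ell$ are pure of weight $2ck/(2c-1)$ \cite[proof of Theorem 6]{Web}. So the first arrow is rationally zero on cohomology sheaves. By induction these sheaves have torsion-free stalks, so the arrow is zero on them, and $R^kf_*\ZZ_\ell$ is an iterated extension of constant sheaves on strata. If the strata have no odd cohomology, then $E_w=0$ for odd $w$, and we may take $e=2$.
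\end{proof}

\section{Tame homotopy types}\label{sec:types}

It remains to pass from algebras to spaces. In this section $R=\ZZ_\ell$, all constructions are derived, and we adjoin units so that algebras become augmented. We write $R(v)[-k]$ for the filtered complex equal to $R[-k]$ in filtration $\geq v$ and to zero below.

\subsection{Cell algebras}
Let $V=R(v)[-k]$. Attaching a \emph{cell} of weight $v$ and degree $k$ to a filtered algebra $M$ means forming $M'=M\otimes_{\Sym(V[-1])}R$ along an augmented map $\Sym(V[-1])\to M$. Then $M'$ is the colimit of $M$-modules $M=M'_0\to M'_1\to\cdots$, with successive cofibres $M\otimes\Sym^aV$. For $a<\ell$, and rationally for all $a$, the complex $\Sym^aV$ is $R(av)[-ak]$ or zero. A \emph{cell algebra} will mean one built from $R$ with finitely many cells of each weight, all satisfying
\begin{equation}\label{slope}
v\geq2,\qquad k\geq v/2+1.
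\end{equation}

Let $\langle M\rangle=\Map(M,R)$ be the space of maps of unfiltered $E_\infty$-algebras. An augmented map $M\to C^*(U;R)$ is the same thing as a based map $U\to\langle M\rangle$. The space $\langle M'\rangle$ is the fibre of a map $\langle M\rangle\to K(R,k+1)$. So if $M$ is a cell algebra, $\langle M\rangle$ is simply-connected and $\ell$-complete, with homotopy groups finitely generated over $R$.

\begin{lemma}\label{cells}
Let $M$ be a cell algebra with finitely many cells, and let $0\leq w<2\ell$. The cofibre of $W_wM\otimes\FF_\ell\to C^*(\langle M\rangle;\FF_\ell)$ has no cohomology in degrees $\leq w/2+1$.
\end{lemma}

\begin{proof}
This is clear for $M=R$. Assume it for $M$ and all $w$, attach a cell to get $M'$, and put $D=C^*(\langle M\rangle;\FF_\ell)$. Since $\ell v>w$, we have $W_wM'=W_wM'_{\ell-1}$. The map for $M'$ therefore factors as
\[W_wM'\otimes\FF_\ell\longrightarrow D\otimes_MM'_{\ell-1}\longrightarrow C^*(\langle M'\rangle;\FF_\ell).\]
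The cofibre of the first arrow is built from cofibres of maps $W_{w-av}M\otimes\FF_\ell\to D$, shifted up by $ak$ degrees. If $av\leq w$, such a piece lies in degrees $>(w-av)/2+1+ak\geq w/2+1$ by induction. If $av>w$, it lies in degrees $\geq ak>w/2+1$.

The cofibre $Q$ of the second arrow is a bounded below $D$-module. As $\langle M\rangle$ is simply-connected, the bar construction shows that $Q$ and $\FF_\ell\otimes_DQ$ have their lowest cohomology in the same degree. By the Eilenberg--Moore theorem, $\FF_\ell\otimes_DQ$ is the cofibre of
\[\Sym^{<\ell}(\FF_\ell[-k])\longrightarrow C^*(K(R,k);\FF_\ell).\]
By the computation of Cartan and Serre \cite{Car}, this map is injective on cohomology, and the first missing classes are a Steenrod power or an $\ell$-th power of the fundamental class. Since $k\geq2$, they lie in degrees $\geq2\ell>w/2+1$.
\end{proof}

\subsection{Recovering the space}

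\begin{proposition}\label{recover}
Let $0\leq t\leq\ell-2$, and let $U$ and $U'$ be based simply-connected spaces of finite type. If $t>0$, assume that $H^3(U;R)$ is torsion-free. If $(\tilde C^*(U;R),\tau)$ and $(\tilde C^*(U';R),\tau)$ are connected by $(2,2t+1)$-tame quasi-isomorphisms, then there are $(2,t)$-tame weak equivalences $U^\wedge_\ell\to Y\leftarrow U'^{\wedge}_\ell$.
\end{proposition}

\begin{proof}
Put $w=2t+2<2\ell$. Tame quasi-isomorphisms are stable under homotopy pullback, so a single filtered algebra $B$ maps to both cochain algebras by tame quasi-isomorphisms.

We construct, by induction on the weight, a cell algebra $M$ and a map $M\to B$ that is an equivalence on $W_v$ for $v\leq w$, and a rational equivalence on every $W_v$. Suppose that this has been done in weights $<v$, where $v\geq2$, and let $C$ be the cofibre of $W_vM\to W_vB$. A map $R[-k]\to C$ prescribes a cell of weight $v$ and degree $k$, together with an extension of $M\to B$ over it. Attaching this cell replaces $C$ by the cofibre of that map and leaves the lower weights unchanged.

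If $v\leq w$, then $C$ is the cofibre of $Gr_vM\to Gr_vB$. The complex $Gr_vB\simeq H^v(U;R)[-v]$ has a finite free model in degrees $\geq v/2+1$. Indeed, it lies in degree $v$ for $v\leq3$, where there is no torsion, and in degrees $v-1$ and $v$ for $v\geq4$. The complex $Gr_vM$ is built from finitely many products of at least two cells, which have degree $\geq v/2+2$ by \eqref{slope}. Thus $C$ is a finite iterated extension of complexes $R[-k]$ with $k\geq v/2+1$, and finitely many cells make it zero. If $v>w$, the same description holds rationally, and we attach cells along classes in $H^*(C)$ that form a rational basis. This constructs $M$.

Put $Y=\langle M\rangle$. The map $M\to C^*(U;R)$ gives a map $U^\wedge_\ell\to Y$, and we show that it is a tame weak equivalence. The argument for $U'$ is identical.

Let $M_0$ be the algebra built from the cells of weight $\leq w$. The other cells have degree $\geq t+3$, so $Y\to\langle M_0\rangle$ is bijective on $\pi_k$ for $k\leq t+1$. Consider
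\[H^k(W_wM_0\otimes\FF_\ell)\longrightarrow H^k(\langle M_0\rangle;\FF_\ell)\longrightarrow H^k(U;\FF_\ell).\]
By Lemma \ref{cells}, the first arrow is bijective for $k\leq t+2$. Since $W_wM_0\simeq\tau_wC^*(U;R)$, the composite is bijective for $k<w$ and injective for $k=w$. So the second arrow is bijective for $k\leq t+1$ and injective for $k=t+2$. By the mod $\ell$ Hurewicz theorem, the fibre of $U^\wedge_\ell\to\langle M_0\rangle$ is $(t+1)$-connected. This proves the assertion on $\pi_k$ for $k\leq t+1$.

Finally, put $Y_\QQ=\Map(M,\QQ_\ell)$. The five lemma, applied cell by cell, gives $\pi_*Y\otimes\QQ\cong\pi_*Y_\QQ$. Since $M\otimes\QQ_\ell\simeq C^*(U;\QQ_\ell)$, Sullivan's theorem \cite{Sul} identifies $\pi_*Y_\QQ$ with the dual of the indecomposables of a minimal model, and shows that $\pi_*U\otimes\QQ_\ell\to\pi_*Y_\QQ$ is bijective. The map $\pi_kY\to\pi_kY_\QQ$ is $R$-linear, by naturality with respect to the self-maps of $(S^k)^\wedge_\ell$. As $\pi_*(U^\wedge_\ell)=\pi_*U\otimes R$, the map $U^\wedge_\ell\to Y$ is bijective on $\pi_*\otimes\QQ$.
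\end{proof}

\begin{proof}[Proof of Theorem \ref{types}]
Apply Theorem \ref{main} with $r'=2$ and $s'=eh$. It gives $r=2$ and $s\geq2t+1$. The inequality $2t+1<2h$ gives $t\leq\ell-2$. The diagonals have real codimension at least $4$, so $U=\Conf_n(X)$ is simply-connected and $H_2(U)=H_2(X)^n$. If $t>0$ then $h>1$, so $H^*(X;R)$ is torsion-free by the argument in the proof of Theorem \ref{main}. Then $H^3(U;R)$ is torsion-free as well, and Proposition \ref{recover} applies.
\end{proof}

\begin{remark}
Proposition \ref{recover} replaces the Mandell-type theorem \cite[Theorem 3.22]{CH}, which is stated for every connectivity and with no hypothesis on torsion. We do not reprove that statement, and in that generality some such hypothesis is needed. Let $\ell\geq5$ and $P=S^4\cup_\ell e^5$, and consider
\[U=P\vee S^8,\qquad U'=P\cup_{[\iota_4,\iota_4]}e^8.\]
Both spaces have reduced cohomology $\ZZ/\ell$ in degree $5$ and $R$ in degree $8$. Take the free filtered algebra on $(\ZZ/\ell)(5)[-5]\oplus R(8)[-8]$, and kill the square of the second generator by a cell of weight $16$. The result maps to both cochain algebras by $(4,5)$-tame quasi-isomorphisms. The cited statement with $r=s=4$ would then identify the $7$-truncations of $U^\wedge_\ell$ and $U'^{\wedge}_\ell$. These differ, because a generator of $H^4(-;\FF_\ell)$ has square zero in $U$ but not in $U'$.
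\end{remark}

\begin{thebibliography}{SGA4}

\bibitem[BF04]{BF} C. Berger and B. Fresse, \emph{Combinatorial operad actions on cochains}, Math. Proc. Cambridge Philos. Soc. \textbf{137} (2004), 135--174.

\bibitem[BS15]{BS} B. Bhatt and P. Scholze, \emph{The pro-\'etale topology for schemes}, Ast\'erisque \textbf{369} (2015), 99--201.

\bibitem[Car55]{Car} H. Cartan, \emph{Alg\`ebres d'Eilenberg--MacLane et homotopie}, S\'eminaire Henri Cartan \textbf{7} (1954--55).

\bibitem[CC18]{ChC} D. Chataur and J. Cirici, \emph{Sheaves of $E$-infinity algebras and applications to algebraic varieties and singular spaces}, arXiv:1811.08642.

\bibitem[CH22]{CH2} J. Cirici and G. Horel, \emph{\'Etale cohomology, purity and formality with torsion coefficients}, J. Topol. \textbf{15} (2022); corrected version, arXiv:1806.03006.

\bibitem[CH26]{CH} J. Cirici and G. Horel, \emph{On the $\ell$-adic homotopy type of configuration spaces}, arXiv:2606.31949.

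\bibitem[Del71]{Hodge2} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[Del80]{Weil2} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[Dwy79]{Dwy} W. G. Dwyer, \emph{Tame homotopy theory}, Topology \textbf{18} (1979), 321--338.

\bibitem[Kri94]{Kriz} I. Kriz, \emph{On the rational homotopy type of configuration spaces}, Ann. of Math. \textbf{139} (1994), 227--237.

\bibitem[Man01]{Man} M. A. Mandell, \emph{$E_\infty$ algebras and $p$-adic homotopy theory}, Topology \textbf{40} (2001), 43--94.

\bibitem[Mor78]{Mor} J. W. Morgan, \emph{The algebraic topology of smooth algebraic varieties}, Publ. Math. IH\'ES \textbf{48} (1978), 137--204.

\bibitem[PV15]{PV} A. Polishchuk and M. Van den Bergh, \emph{Semiorthogonal decompositions of the categories of equivariant coherent sheaves for some reflection groups}, arXiv:1503.04160.

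\bibitem[PZ26]{PZ} A. Petrov and B. Zavyalov, \emph{Formality for rigid-analytic spaces satisfying the weight-monodromy conjecture}, arXiv:2607.14517.

\bibitem[RR15]{RR} B. Rodr\'iguez Gonz\'alez and A. Roig, \emph{Godement resolution and operad sheaf homotopy theory}, arXiv:1512.07461.

\bibitem[SGA4]{SGA} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas, Tome 3}, Lecture Notes in Math. \textbf{305}, Springer, 1973.

\bibitem[Sul77]{Sul} D. Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES \textbf{47} (1977), 269--331.

\bibitem[Tot96]{Tot} B. Totaro, \emph{Configuration spaces of algebraic varieties}, Topology \textbf{35} (1996), 1057--1067.

\bibitem[Web15]{Web} A. Weber, \emph{Leray spectral sequence for complements of certain arrangements of smooth submanifolds}, arXiv:1505.01365.

\bibitem[Zak22]{Zak} A. Zakharov, \emph{Rational homotopy type of complements of submanifold arrangements}, arXiv:2211.05033.

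\end{thebibliography}

\end{document}
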